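\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Sy}{\mathbb{S}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\title{Higher Order Quasiconvexity with Linear Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Dal Maso, Fonseca, Leoni, and Morini reduced $2$-quasiconvexity to ordinary quasiconvexity for integrands with $p$-growth, $p>1$. They left open the case $p=1$, in which Korn's inequality is false. We show that in this case the answer depends on the behavior of the integrand at infinity. A strongly $2$-quasiconvex function which is of class $C^2$ up to infinity is the restriction of a quasiconvex function with linear growth, and every $2$-quasiconvex function with linear growth that has a recession function can be approximated by such restrictions. In general both conclusions fail: there are smooth strongly $2$-quasiconvex functions with linear growth which have no rank-one convex minorant with linear growth. The positive results rest on a substitute for Korn's inequality in $L^1$.
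\end{abstract}

\section{Introduction}

Energies that grow linearly in the second derivatives are used to model plastic plates, to reconstruct images, and to describe structured deformations. Their first order counterparts are better understood, and one would like to deduce the second order theory from the first order one.

Let $n\ge2$ and $d\ge1$. We denote by $\M$ the space of $d$-tuples of $n\times n$ matrices, regarded as $dn\times n$ matrices, by $\Sy$ the subspace of $d$-tuples of symmetric matrices, and by $A^s$ and $A^a$ the symmetric and antisymmetric parts of $A\in\M$. Let $Q:=(0,1)^n$. A continuous function $f:\Sy\to\R$ is \emph{$2$-quasiconvex}, in the sense of Meyers \cite{Me}, when
\[
\int_Q f(A+\nabla^2\phi)\,dx\ge f(A)\qquad\forall A\in\Sy,\quad\forall\phi\in C_c^\infty(Q;\R^d),
\]
and a continuous function $F:\M\to\R$ is \emph{$1$-quasiconvex} when
\[
\int_Q F(A+\nabla\varphi)\,dx\ge F(A)\qquad\forall A\in\M,\quad\forall\varphi\in C_c^\infty(Q;\R^{dn}).
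\]

After earlier work of \v{S}ver\'ak \cite{Sv} and of M\"uller and \v{S}ver\'ak \cite{MS}, Dal Maso, Fonseca, Leoni, and Morini \cite{DFLM} proved two theorems about strictly $2$-quasiconvex functions with $p$-growth, $p>1$. If $\nabla f$ satisfies a suitable Lipschitz condition, then $f$ is the restriction of a $1$-quasiconvex function with $p$-growth. Without that condition, $f$ is still an increasing limit of such restrictions. Cagnetti \cite{Cag} treated derivatives of higher order, and Cassese \cite{Cas} has recently shown that an exact extension need not exist if no regularity is assumed.

The proofs in \cite{DFLM} split a test function as $\varphi=\nabla\phi+\psi$, with $\operatorname{div}\psi=0$, and use the Korn-type inequality $\|\nabla\psi\|_{L^p}\le C\|\nabla\varphi^a\|_{L^p}$. By Ornstein's theorem \cite{O} this inequality is false for $p=1$, and the following question was left open in \cite{DFLM}.

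\begin{enumerate}
\item[\textbf{(Q)}] \textit{Does $2$-quasiconvexity reduce to $1$-quasiconvexity within the class of functions with linear growth?}
\end{enumerate}

We show that the answer is affirmative for integrands that are well behaved at infinity, and negative in general. Let $V(A):=\sqrt{1+|A|^2}$. We say that $f$ has \emph{linear growth} if $|f|\le CV$, and that it is \emph{strongly $2$-quasiconvex} if $f-\nu V$ is $2$-quasiconvex for some $\nu>0$. This is the usual strictness condition for linear growth (see \cite{GK}). Its analogue for $p>1$ is equivalent to the condition used in \cite{DFLM}.

\begin{theorem}\label{t1}
Assume that $f:\Sy\to\R$ has the following properties:
\begin{enumerate}
\item[(a)] $f$ is strongly $2$-quasiconvex;
\item[(b)] (regularity up to infinity) the function $\hat f(\tau,A):=\tau f(A/\tau)$, $\tau>0$, extends to a $C^2$ function on $([0,\infty)\times\Sy)\setminus\{(0,0)\}$.
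\end{enumerate}
Then $f$ is the restriction to $\Sy$ of a $1$-quasiconvex function $F:\M\to\R$ with linear growth.
\end{theorem}

For an approximate extension neither smoothness nor strictness is needed.

\begin{theorem}\label{t2}
Assume that $f:\Sy\to\R$ has the following properties:
\begin{enumerate}
\item[(a)] $f$ is $2$-quasiconvex and has linear growth;
\item[(b)] (recession function) $f^\infty(A):=\lim_{t\to\infty}f(tA)/t$ exists for every $A\in\Sy$.
\end{enumerate}
Then for every $\eps>0$ there is a $1$-quasiconvex function $F:\M\to\R$ with linear growth such that
\begin{equation}\label{approx}
f\le F\le f+\eps V\qquad\text{on }\Sy.
\end{equation}
If $f$ is strongly $2$-quasiconvex, then it is the limit on $\Sy$ of an increasing sequence of $1$-quasiconvex functions with linear growth.
\end{theorem}

No hypothesis like (b) of Theorem \ref{t2} appears in \cite{DFLM}. The next two results show that for $p=1$ it cannot be omitted. Recall that $1$-quasiconvex functions are rank-one convex.

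\begin{theorem}\label{t3}
Let $n\ge2$ and $d\ge2$. There exist $f\in C^\infty(\Sy)$ and $\nu>0$ such that
\begin{enumerate}
\item[(a)] $f-\nu V$ is $2$-quasiconvex;
\item[(b)] $|\nabla^jf|\le C_jV^{1-j}$ for every $j\ge0$;
\item[(c)] no rank-one convex function $F:\M\to\R$ with linear growth satisfies $F\le f+\nu V$ on $\Sy$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t4}
Let $n\ge3$ and $d=1$. There exist $\nu>0$ and a function $f\in C^\infty(\Sy)$, whose derivatives of every positive order are bounded, which satisfy (a) and (c) of Theorem \ref{t3}.
\end{theorem}

The bounds in Theorem \ref{t3}(b) imply the Lipschitz condition of \cite{DFLM} with $p=1$. Thus both theorems of \cite{DFLM} fail at $p=1$ in the vectorial setting, and the second one fails already in the scalar setting. The obstruction differs from the one in \cite{Cas}: the functions are smooth, and not only extensions but all minorants are excluded.

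Theorems \ref{t1} and \ref{t2} rely on the following replacement for Korn's inequality. It says that a gradient whose antisymmetric part is small in $L^1$ is close to a Hessian outside a small set. On that set the Hessian is almost of rank one, and it is dominated by the gradient in the sense of Jensen's inequality. We put
\[
\Lambda:=\{a\otimes e\otimes e:\ a\in\R^d,\ e\in\R^n\}\subset\Sy .
\]

\begin{theorem}\label{t5}
For every $\eps>0$ there is $C_\eps=C(\eps,n,d)$ with the following property. If $\varphi:\R^n\to\R^{dn}$ is smooth and $Q$-periodic, and $\int_Q|\nabla\varphi|\,dx\le1$, then there are a smooth $Q$-periodic function $U:\R^n\to\R^d$ and a measurable set $\Sigma\subset Q$ such that each of the quantities
\begin{gather*}
|\Sigma|,\qquad \int_{Q\setminus\Sigma}|\nabla^2U-\nabla\varphi|^2\,dx,\qquad\int_\Sigma\dist(\nabla^2U,\Lambda)\,dx,\\
\int_\Sigma\big[h(\nabla^2U)-h(\nabla\varphi^s)\big]\,dx
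\end{gather*}
is at most
\[
\eps\int_Q(|\nabla\varphi|-1)^+\,dx+C_\eps\int_Q|\nabla\varphi^a|\,dx .
\]
Here $h:\Sy\to\R$ is any convex, positively $1$-homogeneous, $1$-Lipschitz function.
\end{theorem}

The function $U$ is obtained by running the heat flow for a time that depends on the point. Heat extensions were used for related purposes by Nazarov and Volberg \cite{NV}, and truncation by local averaging by M\"uller \cite{Mu}. The bound on the distance from $\Lambda$ is a quantitative relative of Alberti's rank-one theorem \cite{Al}, of its extension by De Philippis and Rindler \cite{DR}, and of the decomposition of concentrations by Gennaioli and Rindler \cite{GR}; its proof does not use these results. To pass from Theorem \ref{t5} to Theorem \ref{t2} we use a theorem of Kirchheim and Kristensen \cite{KK}.

The lower semicontinuity theorems for linear growth in \cite{FLM} and \cite{ADR} allow errors in the differential constraint which vanish in a negative Sobolev norm with exponent $q>1$. For Hessians we can reach the endpoint $q=1$.

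\begin{theorem}\label{t6}
{\rm(i)} Let $\Omega\subset\R^n$ be open and bounded, and let $f\ge0$ satisfy (a) and (b) of Theorem \ref{t2}. If $\{v_j\}$ is bounded in $W^{1,1}(\Omega;\R^{dn})$, $v_j\to v$ in $L^1$, and $\nabla v_j^a\to0$ in $L^1$, then
\[
\int_\Omega f(\nabla v)\,dx+\int_\Omega f^\infty\Big(\frac{dD_sv}{d|D_sv|}\Big)\,d|D_sv|\le\liminf_{j\to\infty}\int_\Omega f(\nabla v_j^s)\,dx,
\]
where $D_sv$ is the singular part of $Dv$.

{\rm(ii)} If $f$ is one of the functions of Theorems \ref{t3} and \ref{t4}, there is a sequence $\{v_j\}\subset C_c^\infty(Q;\R^{dn})$, bounded in $W^{1,1}$, such that $v_j\to0$ and $\nabla v_j^a\to0$ in $L^1$, and
\[
\limsup_{j\to\infty}\int_Qf(\nabla v_j^s)\,dx<f(0).
\]
\end{theorem}

\begin{remark}
\emph{Some cases remain undecided. Our counterexamples are unbounded below, and we do not know whether condition (b) of Theorem \ref{t2} can be dropped when $f\ge0$, or when $n=2$ and $d=1$. Nor do we know whether there is a scalar counterexample with the decay in Theorem \ref{t3}(b).}
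\end{remark}

Section \ref{s2} contains the auxiliary results, including the truncation lemma. Theorems \ref{t1}, \ref{t2}, and \ref{t5} are proved in Section \ref{s3}. The counterexamples are constructed in Section \ref{s4}, and Theorem \ref{t6} is proved in Section \ref{s5}.

\section{Auxiliary results}\label{s2}

Periodic always means $Q$-periodic. For a periodic set $\Sigma$, the symbols $|\Sigma|$ and $\int_\Sigma$ refer to $\Sigma\cap Q$. Unless stated otherwise, $C$ and $c$ are positive constants that depend only on $n$ and $d$.

We begin with some known facts (see, e.g., \cite{FM} and \cite{KK}). Both notions of quasiconvexity may be tested with smooth periodic functions. If $G:\M\to\R$ is Lipschitz, the envelope
\[
\mathcal QG(A):=\inf_\varphi\int_QG(A+\nabla\varphi)\,dx
\]
is the same for periodic and for compactly supported $\varphi$. It is either identically $-\infty$, or Lipschitz and $1$-quasiconvex. The envelope $\mathcal Q_2$, defined on $\Sy$ by means of Hessians, has the corresponding properties.

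A $2$-quasiconvex function $f$ is convex along the directions of $\Lambda$. If it has linear growth, then it is Lipschitz, the limit $f^\infty(\xi)$ exists for $\xi\in\Lambda$, and
\begin{equation}\label{sub}
f(A+\xi)\le f(A)+f^\infty(\xi)\qquad\forall A\in\Sy,\quad\forall\xi\in\Lambda .
\end{equation}
The same holds for a rank-one convex function on $\M$ with linear growth, with $\xi$ any matrix of rank one.

We shall also use the following case of \cite[Theorem 1.1]{KK}.

\begin{theorem}[Kirchheim--Kristensen]\label{kk}
Let $g:\Sy\to\R$ be positively $1$-homogeneous and convex along the directions of $\Lambda$. For every $\xi\in\Lambda$ there is a linear function $\ell\le g$ with $\ell(\xi)=g(\xi)$.
\end{theorem}

The distance of $A\in\M$ from the matrices of rank at most one is
\[
\rho(A):=\min_{|e|=1}|A(I-e\otimes e)| .
\]

\begin{lemma}\label{alg}
{\rm(i)} If $A\in\Sy$, then $\dist(A,\Lambda)\le2\rho(A)$.

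{\rm(ii)} Let $Y_1,\dots,Y_n\in\M$ satisfy $Y_ke_j=Y_je_k$ for all $j,k$, as do the partial derivatives of a gradient. If $Y_k=\lambda_kZ+R_k$ with $\lambda_k\in\R$, then
\[
|\lambda|\,\rho(Z)\le2|R|,\qquad\text{where }|R|^2:=\textstyle\sum_k|R_k|^2 .
\]
\end{lemma}

\begin{proof}
Let $|e|=1$ and $\Pi:=I-e\otimes e$. A symmetric matrix $S$ satisfies
\[
S-(Se\cdot e)\,e\otimes e=S\Pi+\Pi S(e\otimes e),
\]
and $|\Pi S|=|S\Pi|$. This gives (i). For (ii) we may assume $\lambda\ne0$ and take $e:=\lambda/|\lambda|$. Multiply the identity $\lambda_kZe_j-\lambda_jZe_k=R_je_k-R_ke_j$ by $\lambda_k/|\lambda|$ and sum over $k$. The left-hand side becomes the $j$-th column of $|\lambda|Z\Pi$, and the right-hand side is the $j$-th column of a matrix of norm at most $2|R|$.
\end{proof}

Let $P_t:=e^{t\Delta}$ be the heat semigroup. The Gaussian kernel gives
\begin{equation}\label{gauss}
t^{j/2}|\nabla^jP_tg|\le CP_{2t}|g|,\qquad j=0,1,2 .
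\end{equation}
For a positive function $T$ we write $P_Tg(x):=(P_{T(x)}g)(x)$. Given a smooth periodic field $A$ and a $C^2$ function $\Psi$, we set $A_t:=P_tA$, $A_T:=P_TA$, and
\[
\D\Psi(x,t):=\sum_{k=1}^n\nabla^2\Psi(A_t)[\partial_kA_t,\partial_kA_t].
\]

\begin{lemma}\label{green}
Let $T>0$ be smooth and periodic, let $A_0^*$ be the mean of $A$, and let $g$ be continuous and periodic. Then
\begin{gather}
\begin{split}
\int_Q[\Psi(A_T)-\Psi(A)]\,dx={}&-\int_Q\int_0^{T(x)}\D\Psi\,dt\,dx\\
&-\sum_k\int_Q\partial_kT\,\nabla\Psi(A_T)\cdot P_T(\partial_kA)\,dx,
\end{split}\label{g1}\\
\int_Q\Psi(A)\,dx-\Psi(A_0^*)=\int_0^\infty\!\!\int_Q\D\Psi\,dx\,dt,\label{g2}\\
\Big|\int_Q(P_Tg-g)\,dx\Big|\le C\int_QT^{-1/2}|\nabla T|\,P_{2T}|g|\,dx.\label{g3}
\end{gather}
\end{lemma}

\begin{proof}
The function $z:=\Psi(A_t)$ satisfies $\partial_tz=\Delta z-\D\Psi$, and
\[
\int_0^{T}\Delta z\,dt=\operatorname{div}\int_0^T\nabla z\,dt-\nabla T\cdot\nabla z|_{t=T}.
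\]
Integration over $Q$ gives (\ref{g1}). Taking $T$ constant and letting it tend to infinity we get (\ref{g2}). For smooth $g$, inequality (\ref{g3}) follows from (\ref{gauss}) and from (\ref{g1}) with a linear $\Psi$. It extends to continuous $g$ by uniform approximation.
\end{proof}

Now let $\varphi:\R^n\to\R^{dn}$ be smooth and periodic. Let $\varphi=\nabla\phi+\psi$, with $\operatorname{div}\psi=0$, be its periodic Helmholtz decomposition, taken for each of the $d$ components. We set
\begin{equation}\label{not}
A:=\nabla\varphi,\quad B:=\nabla\psi,\quad w:=\int_Q(|A|-1)^+\,dx,\quad\delta:=\int_Q|A^a|\,dx,
\end{equation}
and
\[
N(x):=\sup\Big\{\sum_{j=0}^2s^j|\nabla^jP_{s^2}B(y)|:\ s>0,\ |y-x|<s\Big\}.
\]
Since $\Delta\psi=2\operatorname{div}A^a$, we have $B=\mathcal RA^a$, where $\mathcal R$ is a Fourier multiplier with a smooth $0$-homogeneous symbol. The map $A^a\mapsto N$ is bounded on $L^2$, because $N\le C\mathcal M|B|$, where $\mathcal M$ is the Hardy--Littlewood maximal operator. The kernels of $s^j\nabla^jP_{s^2}\mathcal R$ have gradients bounded by $C(s+|x|)^{-n-1}$. Hence the standard weak type estimate for maximal singular integrals (see \cite[Chapter I]{St}) gives
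\begin{equation}\label{weak}
|\{N>\lambda\}|\le C\delta/\lambda\qquad\forall\lambda>0 .
\end{equation}

The next lemma is the main step of the paper.

\begin{lemma}[Truncation]\label{trunc}
For every $0<\eps<1$ there is $M_*=M_*(\eps,n,d)\ge1$ with the following property. With the notation (\ref{not}), assume that $\int_Q|A|\,dx\le1$, and let $m:=w+M_*\delta$. Then there is an open periodic set $\Sigma$ with $|\Sigma|\le\eps m$, and for every $r_0>0$ there is a smooth periodic function $r>0$, such that $T:=r^2$ and $U:=P_T\phi$ satisfy:
\begin{enumerate}
\item[(a)] $|\nabla r|\le1/2$, $P_T|A|\le M_*$, and $|B_T|\le1$ everywhere;
\item[(b)] $r=2r_0$ outside $\Sigma$, and $\nabla^2U=A_T-B_T$ a.e.\ outside $\Sigma$;
\item[(c)] $|\int_Q(P_Tg-g)\,dx|\le\eps m$ for every continuous periodic $g$ with $|g|\le|A|$;
\item[(d)] $\int_\Sigma[\,|\nabla^2U-A_T|+\rho(A_T)]\,dx\le\eps m$.
\end{enumerate}
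\end{lemma}

\begin{proof}
Fix $\theta,\eta\in(0,1/4)$ and an integer $i_*\ge1$, whose values will be specified in Step 4.

\noindent\textbf{Step 1:} We select a level $M$. Let $\omega$ be positively $1$-homogeneous and smooth on $\M\setminus\{0\}$, with $0\le\omega(Z)\le|Z|$, with $\omega(Z)=0$ if $\rho(Z)\le\theta|Z|$, and with $\omega(Z)=|Z|$ if $\rho(Z)\ge2\theta|Z|$. Let $\zeta$ be a smooth nonincreasing function, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $i\ge1$ put
\[
M_i:=(8\eta^{-n-1})^i,\qquad\Psi_i(Z):=\Big[\zeta\Big(\frac{|Z|}{M_i}\Big)-\zeta\Big(\frac{2|Z|}{\eta^{n+1}M_i}\Big)\Big]\omega(Z).
\]
The functions $\Psi_i\ge0$ have disjoint supports, contained in $\{|Z|\ge4\}$, and
\[
|\nabla\Psi_i(Z)|+|Z||\nabla^2\Psi_i(Z)|\le C_\theta,
\]
where $C_\theta$ does not depend on $i$ and $\eta$. Moreover
\begin{equation}\label{rho}
\rho(Z)\le\Psi_i(Z)+2\theta|Z|+\eta^{n+1}M_i\qquad\text{if }|Z|\le M_i .
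\end{equation}

Let $\Gamma(Z):=\gamma(|Z|)$, where $\gamma$ is smooth and convex, $\gamma=0$ on $[0,1]$, and $\gamma'=1$ on $[2,\infty)$. Then $\D\Gamma\ge0$, and by (\ref{g2}) its integral is at most $w$. At a point where $A_t\in\operatorname{supp}\Psi_i$, write $\partial_kA_t=\lambda_kA_t/|A_t|+R_k$ with $R_k\perp A_t$. Then $\D\Gamma=|R|^2/|A_t|$, while Lemma \ref{alg} gives $\theta|\lambda|\le2|R|$. Hence $|\D\Psi_i|\le C_\theta\D\Gamma$ at such a point. It follows that the numbers
\[
J_i:=\int_Q\Psi_i(A)\,dx+\int_0^\infty\!\!\int_Q|\D\Psi_i|\,dx\,dt
\]
satisfy $\sum_iJ_i\le C_\theta w$. We fix $i\le i_*$ with $J_i\le C_\theta w/i_*$, and we set $M:=M_i$ and $M_*:=M_{i_*}$.

\noindent\textbf{Step 2:} We construct $\Sigma$ and $r$. Call a pair $(y,s)\in\R^n\times(0,\infty)$ \emph{bad} if
\[
P_{s^2}|A|(y)>M\qquad\text{or}\qquad\sum_{j=0}^2s^j|\nabla^jP_{s^2}B(y)|>1 .
\]
The radii $s$ of the bad pairs are bounded, since $\int_Q|A|\,dx<M$ and $B$ has mean zero. Let $O$ be the union of the balls $B(y,s)$ over all bad pairs, and let $\Sigma$ be the union of the balls $B(y,s/\eta)$. We have
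\[
O\subset\{\mathcal M((|A|-1)^+)>cM\}\cup\{N>1\},\qquad\Sigma\subset\{\mathcal M1_O\ge c\eta^n\}.
\]
By the maximal theorem and (\ref{weak}),
\begin{equation}\label{sigma}
|\Sigma|\le C\eta^{-n}(w/M+\delta)\le C\eta^{-n}m/M\le C\eta m .
\end{equation}

Let $r_1(x)$ be the supremum of $r_0$ and of the numbers $s-\eta|x-y|$, with $(y,s)$ bad. This function is periodic and $\eta$-Lipschitz, and $(x,s)$ is not bad if $s>r_1(x)$. To smooth it, take $0\le\chi\in C_c^\infty(B(0,1/2))$ equal to $1$ on $B(0,1/4)$, and put
\[
K(x,y):=\Big(\frac{\eta}{r_1(y)}\Big)^n\chi\Big(\frac{\eta(x-y)}{r_1(y)}\Big),\qquad r(x):=2\,\frac{\int r_1(y)K(x,y)\,dy}{\int K(x,y)\,dy}.
\]
Where $K(x,y)\neq0$ we have $\frac23r_1(x)\le r_1(y)\le2r_1(x)$, and the denominator is at least $c$. Therefore $r_1<r\le4r_1$ and
\begin{equation}\label{dT}
|\nabla r|\le C\eta,\qquad|\nabla T|\le C\eta r,\qquad|\nabla^2T|\le C\eta^2 .
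\end{equation}
Suppose that $K(x,y)\ne0$ and $r_1(y)>r_0$. Then there is a bad pair $(z,s)$ with $s-\eta|y-z|>r_1(y)/2\ge\eta|x-y|$, and so $x\in\Sigma$. Thus $r=2r_0$ outside $\Sigma$, and $\nabla T$ and $\nabla^2T$ vanish a.e.\ there. Since $r>r_1$, for every $x$ we have
\begin{equation}\label{good}
P_t|A|(x)\le M\quad\text{for }t\ge T(x),\qquad\sum_{j=0}^2r^j|P_T(\nabla^jB)|\le1 .
\end{equation}

\noindent\textbf{Step 3:} We claim that
\begin{equation}\label{mass}
\int_\Sigma P_{2T}|A|\,dx\le Cm .
\end{equation}
Let $I_j:=\int_\Sigma P_{2^jT}((|A|-1)^+)\,dx$. By (\ref{g3}), applied to $2^jT$, and by (\ref{dT}), we have $I_j\le w+C\eta I_{j+1}$ for $1\le j\le n$. By (\ref{good}) and (\ref{sigma}), we have $I_{n+1}\le M|\Sigma|\le C\eta^{-n}m$. Hence $I_1\le Cm$, and (\ref{mass}) follows from (\ref{sigma}).

\noindent\textbf{Step 4:} By (\ref{g3}), (\ref{dT}), and (\ref{mass}), the left-hand side of (c) is at most $C\eta m$. The chain rule gives, for each component,
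\begin{align*}
\nabla^2U={}&P_T(\nabla^2\phi)+2\big(\nabla T\otimes P_T(\nabla\Delta\phi)\big)^s\\
&+P_T(\Delta\phi)\,\nabla^2T+P_T(\Delta^2\phi)\,\nabla T\otimes\nabla T .
\end{align*}
Since $\nabla^2\phi=A-B$, this proves (b). Together with (\ref{gauss}), (\ref{dT}), and (\ref{good}), it also shows that $|\nabla^2U-A_T|\le C\eta P_{2T}|A|+C$. By (\ref{mass}) and (\ref{sigma}),
\[
\int_\Sigma|\nabla^2U-A_T|\,dx\le C\eta m .
\]
Next, (\ref{g1}), (\ref{gauss}), (\ref{dT}), and (\ref{mass}) yield $\int_Q\Psi_i(A_T)\,dx\le J_i+C_\theta\eta m$. As $|A_T|\le M$, from (\ref{rho}), (\ref{mass}), and (\ref{sigma}) we obtain
\[
\int_\Sigma\rho(A_T)\,dx\le(C_\theta/i_*+C_\theta\eta+C\theta+C\eta)\,m .
\]
All the assertions follow if we choose first $\theta$ small, then $\eta$ small, and finally $i_*$ large, depending only on $\eps$, $n$, and $d$.
\end{proof}

The last two lemmas of this section serve to prove Theorem \ref{t1}. They treat separately the matrices that are far from, and close to, the rank-one directions at infinity. Let
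\[
\pi(A):=\frac{(1,A)}{V(A)},\qquad\sigma(A):=\frac{\sqrt{1+\rho(A)^2}}{V(A)} .
\]
Thus $\sigma(A)$ is the distance of the unit vector $\pi(A)$ from the set of pairs $(0,\xi)$ with $\xi$ of rank at most one. We also put
\[
e_s(Z):=\min\{|Z|^2/s,|Z|\},\qquad s>0 .
\]

\begin{lemma}\label{far}
For every $\theta>0$ there is $C_\theta$ such that
\[
\int_Qe_{V(\bar A)}(\nabla\varphi)\,dx\le C_\theta\int_Q[V(\bar A+\nabla\varphi)-V(\bar A)]\,dx
\]
for every $\bar A\in\M$ with $\sigma(\bar A)\ge\theta$ and every smooth periodic $\varphi$.
\end{lemma}

\begin{proof}
Let $A:=\bar A+\nabla\varphi$, let $s:=V(\bar A)$, and let $S$ be the integral on the right-hand side. Where $A_t\ne0$, write $\partial_kA_t=\lambda_kZ+R_k$, with $Z:=A_t/|A_t|$ and $R_k\perp Z$. Then $\D V=|R|^2/V+|\lambda|^2/V^3$ and $\sigma^2\le\min\{1,V^{-2}+\rho(Z)^2\}$, where $V$ and $\sigma$ are evaluated at $A_t$. By Lemma \ref{alg},
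\begin{equation}\label{ell}
\sigma(A_t)^2|\nabla A_t|^2\le5V(A_t)\,\D V,
\end{equation}
and this is clear also where $A_t=0$.

Let $W(Z):=\sqrt{s^2+|Z|^2}-s$, so that $0\le W\le V$. Choose a smooth function $\chi$ of $\pi(Z)$, with values in $[0,1]$, such that $\chi=1$ if $|\pi(Z)-\pi(\bar A)|\le\theta/4$, $\chi=0$ if $|\pi(Z)-\pi(\bar A)|\ge\theta/2$, and $|\nabla^j\chi|\le C_\theta V^{-j}$ for $j=1,2$. Then $|\nabla^2(\chi W)|\le C_\theta/V$, and $\sigma\ge\theta/2$ on the support of $\chi$. From (\ref{ell}) and (\ref{g2}) we get
\[
\int_Q(\chi W)(A)\,dx-W(\bar A)\le C_\theta S .
\]
Furthermore,
\[
\int_Q((1-\chi)W)(A)\,dx\le C_\theta\int_Q\tfrac12V(A)|\pi(A)-\pi(\bar A)|^2\,dx=C_\theta S .
\]
Hence $\int_QW(A)\,dx-W(\bar A)\le C_\theta S$. Finally, $W$ is convex and $\nabla^2W\ge (c/s)I$ on $\{|Z|\le2s\}$, so that $W(\bar A+Z)-W(\bar A)-\nabla W(\bar A)\cdot Z\ge c\,e_s(Z)$. The lemma follows.
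\end{proof}

\begin{lemma}\label{near}
Let $f$ be as in Theorem \ref{t1}. There is $\theta>0$ such that
\[
f(\bar A+Z)\ge f(\bar A)+\nabla f(\bar A)\cdot Z
\]
for all $\bar A,Z\in\Sy$ with $\sigma(\bar A)<\theta$.
\end{lemma}

\begin{proof}
Let $g:=f-\nu V$ be $2$-quasiconvex, let $\hat g:=\hat f-\nu|\cdot|$, and let $\mathbb H:=[0,\infty)\times\Sy$. Fix $X_0=(0,\xi)$ with $\xi\in\Lambda$ and $|\xi|=1$. By (\ref{sub}),
\[
g(A)\ge g(A+t\xi)-tg^\infty(\xi)=t\big[\hat g(X_0+t^{-1}(1,A))-\hat g(X_0)\big].
\]
Letting $t\to\infty$ and using homogeneity, we find $\hat g(X)\ge\nabla\hat g(X_0)\cdot X$, that is,
\begin{equation}\label{supp}
\hat f(X)-\nabla\hat f(X_0)\cdot X\ge\nu(|X|-X\cdot X_0)\qquad\forall X\in\mathbb H .
\end{equation}
Both sides vanish to first order at $X_0$, so $\nabla^2\hat f(X_0)\ge\nu I$ on $X_0^\perp$. Since $\nabla^2\hat f$ is continuous and $\nabla^2\hat f(X)X=0$, the function $\hat f$ is convex on the intersection $\mathcal K$ of $\mathbb H$ with a narrow circular cone around $X_0$.

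If $X_1\in\mathbb H$ is close enough to $X_0$, then $\hat f(X)\ge\nabla\hat f(X_1)\cdot X$ for every $X\in\mathbb H$. Indeed, this holds on $\mathcal K$ by convexity, and outside $\mathcal K$ by (\ref{supp}) and the continuity of $\nabla\hat f$. By compactness and Lemma \ref{alg}(i), we may take $X_1=\pi(\bar A)$ whenever $\sigma(\bar A)$ is small enough. The choice $X=(1,\bar A+Z)$ gives the result.
\end{proof}

\section{Proofs of the extension theorems}\label{s3}

\begin{proof}[Proof of Theorem \ref{t5}]
We may assume $\eps<1$. We use the notation (\ref{not}) and apply Lemma \ref{trunc}. If $m=0$, then $B=0$, and it is enough to take $U=\phi$ and $\Sigma=\emptyset$. If $m>0$, we choose $r_0$ so small that, for every $x\notin\Sigma$,
\[
P_T(|A-A(x)|)(x)\le\min\{\eps m,\sqrt{\eps m}\}.
\]
We have $|\Sigma|\le\eps m$. Since $|B_T|\le\min\{N,1\}$, part (b) of the lemma and (\ref{weak}) give
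\[
\int_{Q\setminus\Sigma}|\nabla^2U-A|^2\,dx\le2\eps m+2\int_Q\min\{N,1\}^2\,dx\le2\eps m+C\delta .
\]
Part (d) and Lemma \ref{alg}(i) give $\int_\Sigma\dist(\nabla^2U,\Lambda)\,dx\le2\eps m$.

Finally, let $g:=h(A^s)$. Then $|g|\le|A|$, and $|P_Tg-g|\le\eps m$ outside $\Sigma$. By Jensen's inequality $h(A_T^s)\le P_Tg$. Using (d) and then (c), we obtain
\[
\int_\Sigma h(\nabla^2U)\,dx\le\int_\Sigma P_Tg\,dx+\eps m\le\int_\Sigma g\,dx+3\eps m .
\]
Since $m=w+M_*\delta$, it remains only to replace $\eps$ by $\eps/3$.
\end{proof}

Theorems \ref{t1} and \ref{t2} are consequences of the following estimates.

\begin{lemma}\label{main}
Let $f$ satisfy (a) and (b) of Theorem \ref{t2}. For every $\eps>0$ there is $\beta>0$ such that
\begin{equation}\label{e1}
\begin{split}
\int_Qf(\bar A+\nabla\varphi^s)\,dx-f(\bar A)\ge{}&-\eps\Big(V(\bar A)+\int_Q|\nabla\varphi|\,dx\Big)\\
&-\beta\int_Q|\nabla\varphi^a|\,dx
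\end{split}
\end{equation}
for every $\bar A\in\Sy$ and every smooth periodic $\varphi$. Assume in addition that $f\in C^1(\Sy)$ and that, for some constant $L$,
\begin{equation}\label{lip}
|\nabla f(\bar A+Z)-\nabla f(\bar A)|\le L|Z|/V(\bar A)\qquad\forall\bar A,Z\in\Sy .
\end{equation}
Then $\beta$ can be chosen so that
\begin{equation}\label{e2}
\int_Qf(\bar A+\nabla\varphi^s)\,dx-f(\bar A)\ge-\eps\int_Qe_{V(\bar A)}(\nabla\varphi)\,dx-\beta\int_Q|\nabla\varphi^a|\,dx .
\end{equation}
\end{lemma}

\begin{proof}
Let $0<\eps<1$, and take $L\ge2\operatorname{Lip}(f)$. The function $f^\infty$ is convex along $\Lambda$. Let $h$ be the supremum of its linear minorants. Then $h$ is convex and positively $1$-homogeneous, $\operatorname{Lip}(h)\le\operatorname{Lip}(f)$, $h\le f^\infty$, and $h=f^\infty$ on $\Lambda$ by Theorem \ref{kk}. Put
\[
s:=V(\bar A),\qquad\lambda:=\max\Big\{s,\int_Q|\nabla\varphi|\,dx\Big\},\qquad g(Z):=\frac{f(\bar A+\lambda Z)-f(\bar A)}\lambda .
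\]
By (\ref{sub}) we have $g\le h$ on $\Lambda$. Since $f$ is Lipschitz, the convergence $f(tZ)/t\to f^\infty(Z)$ is uniform for $|Z|=1$. As $\lambda\ge V(\bar A)$, there is therefore a constant $K$, depending only on $f$ and $\eps$, such that
\begin{equation}\label{gh}
g(Z)\le h(Z)+2L\dist(Z,\Lambda),\qquad h(Z)\le g(Z)+\eps|Z|+K
\end{equation}
for every $Z\in\Sy$.

Let $A$, $w$, $\delta$ be defined by (\ref{not}) for the function $\varphi/\lambda$. Apply Theorem \ref{t5} to this function, with a parameter $\eps_1$ in place of $\eps$, and write $\kappa:=\eps_1w+C_{\eps_1}\delta$. Using (\ref{gh}) and the bound $\int_\Sigma|A|\,dx\le w+|\Sigma|$, we get
\begin{align*}
\int_\Sigma g(\nabla^2U)\,dx&\le\int_\Sigma h(A^s)\,dx+3L\kappa\\
&\le\int_\Sigma g(A^s)\,dx+\eps w+(K+1+3L)\kappa .
\end{align*}
Since $f$ is $2$-quasiconvex, $\int_Qg(\nabla^2U)\,dx\ge0$. Hence
\begin{equation}\label{core}
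\int_Qg(A^s)\,dx\ge-\eps w-(K+1+3L)\kappa-\int_{Q\setminus\Sigma}|g(\nabla^2U)-g(A^s)|\,dx .
\end{equation}
Choose $\eps_1$ so that $(K+1+4L+L^2/\eps)\eps_1\le\eps$. The last integrand is at most $\eps+(L^2/\eps)|\nabla^2U-A|^2$, and $w\le1$. Thus
\[
\int_Qg(A^s)\,dx\ge-3\eps-\beta\delta,
\]
with $\beta$ depending only on $f$ and $\eps$. Multiplying by $\lambda$ we obtain (\ref{e1}), with $3\eps$ in place of $\eps$.

Assume now (\ref{lip}). If $\lambda>s$, then (\ref{e2}) follows from (\ref{e1}), because $e_s(Z)\ge|Z|-s/4$ and so $\int_Qe_s(\nabla\varphi)\,dx\ge3\lambda/4$. If $\lambda=s$, we subtract the linear function $\nabla f(\bar A)\cdot Z$ from both $g$ and $h$. This affects neither (\ref{gh}) nor the integrals of $g(A^s)$ and $g(\nabla^2U)$ over $Q$, and both functions remain $L$-Lipschitz. Hence (\ref{core}) still holds. Now $|\nabla g(Z)|\le L\min\{|Z|,1\}$, so that
\begin{align*}
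|g(\nabla^2U)-g(A^s)|&\le L\min\{|A|,1\}|\nabla^2U-A|+L|\nabla^2U-A|^2\\
&\le\eps\,e_1(A)+(L^2/\eps+L)|\nabla^2U-A|^2 .
\end{align*}
Since $w\le\int_Qe_1(A)\,dx$, inequality (\ref{core}) gives
\[
\int_Qg(A^s)\,dx\ge-3\eps\int_Qe_1(A)\,dx-\beta\delta .
\]
Multiplying by $s$ we obtain (\ref{e2}), again with $3\eps$ in place of $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
By Jensen's inequality,
\[
V(\bar A)+\int_Q|\nabla\varphi|\,dx\le3\int_QV(\bar A+\nabla\varphi^s)\,dx+\int_Q|\nabla\varphi^a|\,dx .
\]
Hence (\ref{e1}), applied with $\eps/3$, provides $\beta>0$ such that the function
\begin{equation}\label{G}
G(A):=f(A^s)+\eps V(A^s)+\beta|A^a|
\end{equation}
satisfies $\mathcal QG\ge f$ on $\Sy$. Then $F:=\mathcal QG$ is Lipschitz and $1$-quasiconvex, and (\ref{approx}) holds because $F\le G$.

If $f-\nu V$ is $2$-quasiconvex, let $\tilde F_j$ be the function just constructed for $f-\nu V$ and $\eps=\nu/j$. The functions
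\[
F_k(A):=\max_{j\le k}\big[\tilde F_j(A)+(\nu-\nu/j)V(A^s)\big]
\]
are $1$-quasiconvex, have linear growth, increase with $k$, and satisfy $f-(\nu/k)V\le F_k\le f$ on $\Sy$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
We shall find $\beta>0$ such that
\begin{equation}\label{goal}
\int_Q\big[f(\bar A+\nabla\varphi^s)+\beta|\nabla\varphi^a|\big]\,dx\ge f(\bar A)
\end{equation}
for every $\bar A\in\Sy$ and every smooth periodic $\varphi$. The envelope $F$ of the function $A\mapsto f(A^s)+\beta|A^a|$ then has all the required properties.

Let $\theta$ be given by Lemma \ref{near}. If $\sigma(\bar A)<\theta$, then (\ref{goal}) holds for every $\beta\ge0$.

Suppose that $\sigma(\bar A)\ge\theta$, and let $g:=f-\nu V$ be $2$-quasiconvex. By (b), $g$ has linear growth and a recession function, and $\nabla g(A)$ is a Lipschitz function of $\pi(A)$. Since $|\pi(\bar A+Z)-\pi(\bar A)|\le2|Z|/V(\bar A)$, the function $g$ satisfies (\ref{lip}). By Lemma \ref{far},
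\[
\int_QV(\bar A+\nabla\varphi^s)\,dx-V(\bar A)\ge\frac1{C_\theta}\int_Qe_{V(\bar A)}(\nabla\varphi)\,dx-\int_Q|\nabla\varphi^a|\,dx .
\]
We multiply this inequality by $\nu$ and add it to (\ref{e2}), written for $g$ with $\eps=\nu/C_\theta$. The result is (\ref{goal}), with $\beta$ independent of $\bar A$ and $\varphi$.
\end{proof}

\section{Counterexamples}\label{s4}

Both examples are built to violate one of the following asymptotic inequalities. Their proofs use rank-one matrices that are not symmetric.

\begin{lemma}\label{obst}
Let $F:\M\to\R$ be rank-one convex with linear growth.
\begin{enumerate}
\item[(i)] If $E\in\M$ has rank at most two, then
\[
\liminf_{t\to\infty}\frac{F(tE)}t+\liminf_{t\to\infty}\frac{F(-tE)}t\ge0 .
\]
\item[(ii)] If $n=3$ and $d=1$, then
\[
\liminf_{t\to\infty}\frac{F(tI)+F(-tI)}t\ge0 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $E=\xi_1-\xi_2$, with $\xi_1$ and $\xi_2$ of rank at most one. By (\ref{sub}),
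\[
F(tE)\ge F(t\xi_1)-tF^\infty(\xi_2),\qquad F(-tE)\ge F(t\xi_2)-tF^\infty(\xi_1).
\]
It suffices to divide by $t$ and pass to the limit.

(ii) Let $G$ be a locally uniform limit of the functions $F(t_k\,\cdot)/t_k$, with $t_k\to\infty$. We must show that $G(I)+G(-I)\ge0$. The function $G$ is Lipschitz and rank-one convex, and it coincides with $F^\infty$ on the matrices of rank one. Consider the rank-one matrices
\[
\xi(s):=(e_1+se_2)\otimes(e_2+se_1),
\]
and put $q(s):=G(\xi(s))$ and $E_s:=\xi'(s)+e_3\otimes e_3$. Note that $E_0=I$, and that
\[
\pm E_s+t\xi(s\mp1/t)=t\xi(s)\pm e_3\otimes e_3+O(1/t).
\]
By (\ref{sub}) for $G$,
\[
G(\pm E_s)\ge G(t\xi(s)\pm e_3\otimes e_3)-tq(s\mp1/t)-O(1/t).
\]
Adding these two inequalities and using convexity along $e_3\otimes e_3$, we find
\[
G(E_s)+G(-E_s)\ge t\,[2q(s)-q(s-1/t)-q(s+1/t)]-O(1/t).
\]
As $t\to\infty$, the right-hand side tends to zero at every point $s$ where $q$ is differentiable. Since $q$ is locally Lipschitz, we can let $s\to0$ along such points.
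\end{proof}

The first example oscillates, more and more slowly, between two convex functions which agree on $\Lambda$.

\medskip
\begin{proof}[Proof of Theorem \ref{t3}]
Let $E\in\Sy$ be the unit vector whose first two components are $\frac12(e_1\otimes e_1-e_2\otimes e_2)$ and $\frac12(e_1\otimes e_2+e_2\otimes e_1)$, the others being zero. As a $dn\times n$ matrix it has rank two. For $A\in\Sy$ write $A=aE+A^\circ$ with $A^\circ\perp E$.

\noindent\textbf{Step 1:} We construct a function that vanishes on $\Lambda$ and is large at $E$. All the components of a difference of two elements of $\Lambda$ lie in a space spanned by some $e\otimes e$, with $|e|=1$, and by one other matrix. The same is true of a tangent vector to the manifold $\Lambda\setminus\{0\}$. The components of $E$ span a two-dimensional space of trace-free matrices, so no nonzero multiple of $E$ is such a difference or such a tangent vector.

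It follows that $\xi\mapsto\xi^\circ/|\xi^\circ|$ embeds the compact manifold $\{\xi\in\Lambda:|\xi|=1\}$ into the unit sphere of $E^\perp$. Hence there is a smooth positively $1$-homogeneous function $\mu$ on $E^\perp\setminus\{0\}$ such that $\mu(\xi^\circ)=\xi\cdot E$ for every $\xi\in\Lambda\setminus\{0\}$.

Take $\chi\in C_c^\infty(\R)$ equal to $1$ on $[-1,1]$, and set $\tilde\mu(A):=\mu(A^\circ)\chi(a/|A^\circ|)$, extended by zero on $\R E$. This function is positively $1$-homogeneous and smooth on $\Sy\setminus\{0\}$. So there is $\eps_0>0$ such that
\[
\eps_0|\nabla^2\tilde\mu(A)[Y,Y]|\le\frac{|R|^2}{4|A|},
\]
where $R$ is the component of $Y$ orthogonal to $A$. Fix $0<\alpha\le\eps_0/4$ so small that $\alpha|a|\le|A^\circ|$ on $\Lambda$, and define
\[
\|A\|:=|\alpha aE+A^\circ|,\qquad\mathfrak m(A):=\eps_0\big[a-\tilde\mu(\alpha aE+A^\circ)\big].
\]
Then $\mathfrak m=0$ on $\Lambda$, $\mathfrak m(\pm E)=\pm\eps_0$, and $\|E\|=\alpha$. Moreover,
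\begin{equation}\label{hm}
|\nabla^2\mathfrak m(A)[Y,Y]|\le\frac{\|R\|^2}{4\|A\|},
\end{equation}
where $R$ is now the component of $Y$ orthogonal to $A$ for the Euclidean norm $\|\cdot\|$. In the rest of the proof the constants may depend on $\mathfrak m$ and $\alpha$.

\noindent\textbf{Step 2:} We look for a $2$-quasiconvex function of the form
\[
f_0(A):=\gamma(s)+\kappa(s)\,\mathfrak m(A),\qquad s:=\|A\|,
\]
where $|\kappa|\le1$. By (\ref{g2}) it is enough to show that
\[
X:=\sum_k\nabla^2f_0(A)[Y_k,Y_k]\ge0
\]
whenever $Y_1,\dots,Y_n\in\Sy$ satisfy $Y_ke_j=Y_je_k$. For $A\neq0$ let $Z:=A/s$ and write $Y_k=\lambda_kZ+R_k$, with $R_k$ orthogonal to $Z$ for $\|\cdot\|$. Since $\mathfrak m$ is homogeneous,
\begin{align*}
X={}&\gamma''|\lambda|^2+\frac{\gamma'}s\|R\|^2+\kappa\sum_k\nabla^2\mathfrak m(A)[Y_k,Y_k]\\
&+(2\kappa'+s\kappa'')\,\mathfrak m(Z)|\lambda|^2+2\kappa'\sum_k\lambda_k\nabla\mathfrak m(Z)\cdot R_k+\kappa'\,\mathfrak m(Z)\|R\|^2 .
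\end{align*}
The function $\mathfrak m$ is Lipschitz and vanishes on $\Lambda$, so Lemma \ref{alg} gives $|\lambda||\mathfrak m(Z)|\le C\|R\|$. Put $\omega:=s|\kappa'|+s^2|\kappa''|$. Using (\ref{hm}), we obtain a constant $C_1\ge1$ such that
\[
sX\ge s\gamma''|\lambda|^2+\big(\gamma'-\tfrac14-C_1\omega\big)\|R\|^2-C_1\omega|\lambda|\|R\| .
\]
Therefore $X\ge0$ at every $s$ where
\begin{equation}\label{cond}
\gamma'\ge1,\qquad C_1\omega\le\tfrac14,\qquad s\gamma''\ge\tfrac12C_1^2\omega^2 .
\end{equation}

\noindent\textbf{Step 3:} Let $\chi_1$ be a smooth nondecreasing function, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For $\tau_0\ge1$ let $s_0:=\exp\exp\tau_0$, let $\kappa:=0$ on $[0,s_0]$, and let
\[
\kappa(s):=\chi_1(\log\log s-\tau_0)\sin(\log\log s)\qquad\text{for }s\ge s_0 .
\]
Then $\omega\le C_2/\log s$ for $s\ge s_0$, with $C_2\ge1$ independent of $\tau_0$. Let $K:=C_1^2C_2^2$. Choose a smooth convex function $\gamma$ on $[0,\infty)$, vanishing near $0$, such that
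\[
\gamma'(s)=2-K/\log s\qquad\text{for }s\ge e^K .
\]
There $s\gamma''=K/\log^2s$. If $\tau_0$ is large, (\ref{cond}) holds for all $s\ge s_0$. For $s<s_0$ we have $f_0=\gamma(\|\cdot\|)$, which is convex. Hence $f_0$ is $2$-quasiconvex.

Set $\nu:=\eps_0/8$ and $f:=f_0+\nu V$. Property (a) has been proved, and (b) is clear from the formulas. Since $\gamma(s)/s\to2$, and $\kappa$ takes the values $\pm1$ at arbitrarily large points,
\[
\liminf_{t\to\infty}\frac{(f+\nu V)(\pm tE)}t=2\alpha-\eps_0+2\nu<0
\]
for both signs. Property (c) now follows from Lemma \ref{obst}(i).
\end{proof}

For $d=1$ a symmetric matrix of rank two is a difference of two elements of $\Lambda$, and a different construction is needed. Until the end of the proof of Lemma \ref{lac} we take $n=3$ and $d=1$. For $A\in\Sy$ and $|e|=1$, let $A'$ be the restriction of the quadratic form $A$ to $e^\perp$, and define
\[
H(A):=\lambda_{\max}(A)-\lambda_{\min}(A),\qquad\ell_e(A):=Ae\cdot e-\tfrac12\operatorname{tr}A' .
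\]
The function $H$ is convex, even, and $2$-Lipschitz, and $H(I)=0$. Since $\lambda_{\max}(A)\ge Ae\cdot e$ and $\lambda_{\min}(A)\le\lambda_{\min}(A')$, we have
\begin{equation}\label{kink}
H(A)\pm\ell_e(A)\ge\tfrac12\big[\lambda_{\max}(A')-\lambda_{\min}(A')\big].
\end{equation}
Note also that $H=|\ell_e|$ on the multiples of $e\otimes e$. For a smooth function $u$ and $t>0$ let
\[
D_t(u):=\big\{x\in\R^3:\ \dist(\nabla^2u(x),\{\pm tI\})\le t/2\big\}.
\]

\begin{lemma}\label{slice}
There are absolute constants $c_0$ and $C$ such that, if $\int_{B(x,4r)}|\nabla^2u|\,dy\le c_0tr^3$, then
\[
t\,\mathcal L^3(D_t(u)\cap B(x,r))\le C\int_{B(x,4r)}(H\pm\ell_e)(\nabla^2u)\,dy
\]
for every unit vector $e$ and both signs. Moreover, for every smooth periodic $u$ and every $t>0$,
\begin{equation}\label{glob}
t\,|D_t(u)|\le C\int_QH(\nabla^2u)\,dx .
\end{equation}
\end{lemma}

\begin{proof}
For the first assertion we may assume $x=0$, $r=t=1$, and $e=e_1$. Write points as $(x_1,x')$, and denote by $B'_j$ the disc of radius $j$ in the variables $x'$. Put
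\[
z:=u_{22}+u_{33},\qquad p:=(u_{22}-u_{33},\,2u_{23}).
\]
Then $|z|\ge1$ on $D_1(u)$, and $|p|\le2(H\pm\ell_e)(\nabla^2u)$ by (\ref{kink}). On each plane $x_1=\text{const}$,
\begin{equation}\label{pl}
\Delta'z=(\partial_{22}-\partial_{33})p_1+2\partial_{23}p_2 .
\end{equation}
Hence $z=\mathcal R'(1_{B'_2}p)+z_0$, where $\mathcal R'$ is a planar Calder\'on--Zygmund operator and $z_0$ is harmonic in $B'_2$.

Let $k(x_1):=\int_{B'_2}|p|\,dx'$. Fix $x'\in B'_1$, and let $\zeta$ be the translate to $x'$ of a fixed radial mollifier supported in $B'_{1/2}$. By the mean value property,
\[
|z_0(x_1,x')|\le|\Theta(x_1)|+Ck(x_1),\qquad\text{where }\Theta(x_1):=\int z(x_1,y')\zeta(y')\,dy' .
\]
Since $\Theta'=-\int\nabla'\partial_1u\cdot\nabla\zeta\,dy'$, we have
\[
\sup_{|x_1|<1}|\Theta|\le C\int_{B(0,4)}|\nabla^2u|\,dy\le\tfrac14
\]
if $c_0$ is small. On the planes where $Ck(x_1)\le1/4$, the set $\{|z|\ge1\}\cap B'_1$ is thus contained in $\{|\mathcal R'(1_{B'_2}p)|\ge1/2\}$. By the weak type estimate its area is at most $Ck(x_1)$. On the other planes this bound is trivial. Integration in $x_1$ proves the first assertion.

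If $u$ is periodic, then $z$ has mean zero on each plane $x_1=\text{const}$. Hence (\ref{pl}) and the periodic weak type estimate give $t|D_t(u)|\le C\int_Q|p|\,dx$. Since $\ell_{e_1}(\nabla^2u)$ has mean zero, (\ref{glob}) follows from (\ref{kink}).
\end{proof}

The next lemma shows that (\ref{glob}) can be summed over a sufficiently sparse sequence of levels, up to an arbitrarily small multiple of the $L^1$ norm.

\begin{lemma}\label{lac}
There is an absolute constant $C_*$ with the following property. For every $0<\eps<1$ there is a sequence $\{t_k\}$, with $t_1\ge4$ and $t_{k+1}\ge4t_k$, such that
\[
\sum_kt_k\big|\{\dist(\nabla^2u,\{\pm t_kI\})\le t_k/4\}\big|\le C_*\int_QH(\nabla^2u)\,dx+6\eps\int_Q|\nabla^2u|\,dx
\]
for every smooth periodic $u$.
\end{lemma}

\begin{proof}
\textbf{Step 1:} We claim that for every $0<\eps<1$ there is $L=L(\eps)$ as follows. Given a smooth periodic $u$ and $t,\gamma>0$, and setting $W:=\int_Q|\nabla^2u|\,dx$, there are a smooth periodic $U$ and a periodic set $\Sigma$ such that
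\begin{gather}
|\Sigma|\le LW/t,\qquad|\nabla^2U-\nabla^2u|\le\gamma\ \text{ a.e.\ outside }\Sigma,\label{o1}\\
\int_Q|\nabla^2U|\,dx\le(1+\eps)W,\label{o2}\\
t|D_t(u)|\le C_*\int_Q[H(\nabla^2u)-H(\nabla^2U)]\,dx+\eps W.\label{o3}
\end{gather}

Let $M_*$ be the constant of Lemma \ref{trunc} for $\eps_1:=\eps/(5C_*)$, where the absolute constant $C_*\ge1$ is determined below. Let $L:=C_3M_*$, with a large absolute constant $C_3$. Multiplying $u$, $t$, and $\gamma$ by the same number, we may assume $t=L$.

If $W>1$, the claim holds with $U=0$ and $\Sigma=\R^3$, by (\ref{glob}).

If $W\le1$, we apply Lemma \ref{trunc} with $\eps_1$ to $\varphi=\nabla u$. Here $A=\nabla^2u$, $B=0$, and $m\le W$. For small $r_0$ we obtain (\ref{o1}), while (\ref{o2}) follows from (b), (d), and (c) with $g=|A|$.

To prove (\ref{o3}), fix $x$ and write $r=r(x)$. The heat kernel at time $r^2$ is at least $cr^{-3}$ on $B(x,4r)$. Since $P_T|A|\le M_*$, the hypothesis of Lemma \ref{slice} holds if $C_3$ is large. By Lemma \ref{alg}(i) we can choose $e$ and the sign so that $(H\pm\ell_e)(A_T(x))\le C\rho(A_T(x))$. As $H\pm\ell_e\ge0$ and $\ell_e$ is linear, Lemma \ref{slice} gives, at the point $x$,
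\begin{equation}\label{loc}
tr^{-3}\mathcal L^3(D_t(u)\cap B(x,r))\le C\big[P_T(H(A))-H(A_T)+1_\Sigma\,\rho(A_T)\big].
\end{equation}
We were allowed to insert $1_\Sigma$ for the following reason. If $x\notin\Sigma$ and $r_0$ is small, then $|A|\le M_*+1<t$ on $B(x,r)$, so the left-hand side is zero. The difference $P_T(H(A))-H(A_T)$ is nonnegative by Jensen's inequality.

Since $|\nabla r|\le1/2$, Fubini's theorem shows that the integral over $Q$ of the left-hand side of (\ref{loc}) is at least $ct|D_t(u)|$. Using (b), (c), and (d) of Lemma \ref{trunc}, we conclude that, for a large enough absolute constant $C_*$,
\[
t|D_t(u)|\le C_*\Big(\int_Q[H(A)-H(\nabla^2U)]\,dx+5\eps_1W\Big).
\]
This is (\ref{o3}).

\noindent\textbf{Step 2:} Let $\eps_k:=2^{-k}\eps$. Choose $t_1\ge4$, and then inductively $t_j\ge4t_{j-1}$ so large that
\[
L(\eps_j)\sum_{k<j}t_k\le\eps_jt_j .
\]
Given $u$, let $W:=\int_Q|\nabla^2u|\,dx$, and take $K$ such that $t_k>\max|\nabla^2u|$ for $k>K$. The terms of the sum with $k>K$ vanish. Put $u_{K+1}:=u$. For $k=K,\dots,1$, let $u_k$ and $\Sigma_k$ be given by Step 1, applied to $u_{k+1}$ with $\eps_k$, $t=t_k$, and $\gamma=2^{-k}$.

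By (\ref{o2}), $\int_Q|\nabla^2u_k|\,dx\le3W$ for every $k$. By (\ref{o1}), $|\nabla^2u_{k+1}-\nabla^2u|\le1\le t_k/4$ a.e.\ outside $\bigcup_{j>k}\Sigma_j$. Hence the sum in the statement is at most
\[
\sum_{k\le K}t_k|D_{t_k}(u_{k+1})|+\sum_{j\le K}|\Sigma_j|\sum_{k<j}t_k .
\]
By (\ref{o3}) the first term is bounded by a telescoping sum, and it is at most $C_*\int_QH(\nabla^2u)\,dx+3\eps W$. By (\ref{o1}) and the choice of $t_j$, the second term is at most $3\eps W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
Let $\{t_k\}$ be given by Lemma \ref{lac} with $\eps=1/24$. For a symmetric $3\times3$ matrix $A$ define
\[
f_0(A):=C_*H(A)+\tfrac14|A|-\sum_k\big(t_k-4\dist(A,\{\pm t_kI\})\big)^+ .
\]
The terms of the sum have disjoint supports, so $f_0$ is Lipschitz. By Lemma \ref{lac}, $\mathcal Q_2f_0(0)\ge0$. Therefore $g:=\mathcal Q_2f_0$ is Lipschitz and $2$-quasiconvex, and
\[
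g(\pm t_kI)\le f_0(\pm t_kI)=(\sqrt3/4-1)\,t_k .
\]
Let $\tilde g$ be a mollification of $g$. It is $2$-quasiconvex, its derivatives of positive order are bounded, and $\tilde g-g$ is bounded.

For $n\ge3$ let $A_{3\times3}$ be the upper left block of $A\in\Sy$, and set
\[
\nu:=\tfrac18,\qquad f(A):=\tilde g(A_{3\times3})+\nu V(A).
\]
By Fubini's theorem $f-\nu V$ is $2$-quasiconvex. With $I_3:=\sum_{i\le3}e_i\otimes e_i$ we have
\[
\limsup_{k\to\infty}\frac{(f+\nu V)(\pm t_kI_3)}{t_k}\le\frac{\sqrt3}2-1<0 .
\]
If $F$ were a rank-one convex minorant of $f+\nu V$ with linear growth, its restriction to the $3\times3$ matrices would contradict Lemma \ref{obst}(ii).
\end{proof}

\section{Lower semicontinuity}\label{s5}

We use the following first order result of Ambrosio and Dal Maso \cite{AD}. Let $F\ge0$ be $1$-quasiconvex with linear growth, and let $F^\#(A):=\limsup_{t\to\infty}F(tA)/t$. If $v_j\in W^{1,1}(\Omega;\R^{dn})$ converge in $L^1$ to $v\in BV(\Omega;\R^{dn})$, then
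\begin{equation}\label{ad}
\int_\Omega F(\nabla v)\,dx+\int_\Omega F^\#\Big(\frac{dD_sv}{d|D_sv|}\Big)\,d|D_sv|\le\liminf_{j\to\infty}\int_\Omega F(\nabla v_j)\,dx .
\end{equation}

\begin{proof}[Proof of Theorem \ref{t6}]
(i) The limit $v$ belongs to $BV$, and $Dv$ takes its values in $\Sy$. Given $\eps>0$, let $G$ be the function (\ref{G}) and let $F:=\mathcal QG$. Then $0\le F\le G$ on $\M$, while $F\ge f$ and $F^\#\ge f^\infty$ on $\Sy$. By (\ref{ad}), the left-hand side of the asserted inequality is at most
\[
\liminf_{j\to\infty}\int_\Omega\big[f(\nabla v_j^s)+\eps V(\nabla v_j^s)+\beta|\nabla v_j^a|\big]\,dx .
\]
The integral of the last term tends to zero, and that of the second is bounded by a constant multiple of $\eps$. The result follows as $\eps\to0$.

(ii) By property (c), for every $j$ the envelope of $f(A^s)+\nu V(A^s)+j|A^a|$ is identically $-\infty$. So there are $\varphi_j\in C_c^\infty(Q;\R^{dn})$ such that
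\[
\int_Q\big[f(\nabla\varphi_j^s)+\nu V(\nabla\varphi_j^s)+j|\nabla\varphi_j^a|\big]\,dx\le-j .
\]
Let $W_j:=\int_Q|\nabla\varphi_j|\,dx$. Since $f$ has linear growth, we have $W_j\to\infty$ and $W_j^{-1}\int_Q|\nabla\varphi_j^a|\,dx\to0$. Consequently
\[
\limsup_{j\to\infty}W_j^{-1}\int_Qf(\nabla\varphi_j^s)\,dx\le-\nu .
\]
Extend $\varphi_j$ by zero, fix $x_0\in Q$, and put $r_j:=W_j^{-1/n}$ and $v_j(x):=r_j\varphi_j((x-x_0)/r_j)$. For large $j$ the function $v_j$ has compact support in $Q$, and $\|\nabla v_j\|_{L^1}=1$. Moreover $\|v_j\|_{L^1}\le Cr_j\to0$, $\|\nabla v_j^a\|_{L^1}\to0$, and
\[
\limsup_{j\to\infty}\int_Qf(\nabla v_j^s)\,dx\le f(0)-\nu .
\]
\end{proof}

\begin{thebibliography}{99}
\bibitem{Al} G. Alberti, Rank one property for derivatives of functions with bounded variation, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 123 (1993), 239--274.
\bibitem{AD} L. Ambrosio and G. Dal Maso, On the relaxation in $BV(\Omega;\R^m)$ of quasi-convex integrals, \emph{J. Funct. Anal.} 109 (1992), 76--97.
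\bibitem{ADR} A. Arroyo-Rabasa, G. De Philippis, and F. Rindler, Lower semicontinuity and relaxation of linear-growth integral functionals under PDE constraints, \emph{Adv. Calc. Var.} 13 (2020), 219--255.
\bibitem{Cag} F. Cagnetti, $k$-quasi-convexity reduces to quasi-convexity, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 141 (2011), 673--708.
\bibitem{Cas} G. Cassese, Rank-one convex Hessians and the extension problem, arXiv:2611.39875 (2026).
\bibitem{DFLM} G. Dal Maso, I. Fonseca, G. Leoni, and M. Morini, Higher-order quasiconvexity reduces to quasiconvexity, \emph{Arch. Ration. Mech. Anal.} 171 (2004), 55--81.
\bibitem{DR} G. De Philippis and F. Rindler, On the structure of $\mathcal A$-free measures and applications, \emph{Ann. of Math.} 184 (2016), 1017--1039.
\bibitem{FLM} I. Fonseca, G. Leoni, and S. M\"uller, $\mathcal A$-quasiconvexity: weak-star convergence and the gap, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 21 (2004), 209--236.
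\bibitem{FM} I. Fonseca and S. M\"uller, $\mathcal A$-quasiconvexity, lower semicontinuity, and Young measures, \emph{SIAM J. Math. Anal.} 30 (1999), 1355--1390.
\bibitem{GR} L. Gennaioli and F. Rindler, Concentration phenomena and the Vanishing Mass Conjecture, arXiv:2608.20899 (2026).
\bibitem{GK} F. Gmeineder and J. Kristensen, Partial regularity for BV minimizers, \emph{Arch. Ration. Mech. Anal.} 232 (2019), 1429--1473.
\bibitem{KK} B. Kirchheim and J. Kristensen, On rank one convex functions that are homogeneous of degree one, \emph{Arch. Ration. Mech. Anal.} 221 (2016), 527--558.
\bibitem{Me} N. G. Meyers, Quasi-convexity and lower semi-continuity of multiple variational integrals of any order, \emph{Trans. Amer. Math. Soc.} 119 (1965), 125--149.
\bibitem{Mu} S. M\"uller, A sharp version of Zhang's theorem on truncating sequences of gradients, \emph{Trans. Amer. Math. Soc.} 351 (1999), 4585--4597.
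\bibitem{MS} S. M\"uller and V. \v{S}ver\'ak, Convex integration for Lipschitz mappings and counterexamples to regularity, \emph{Ann. of Math.} 157 (2003), 715--742.
\bibitem{NV} F. Nazarov and A. Volberg, Heat extension of the Beurling operator and estimates for its norm, \emph{St. Petersburg Math. J.} 15 (2004), 563--573.
\bibitem{O} D. Ornstein, A non-inequality for differential operators in the $L_1$ norm, \emph{Arch. Ration. Mech. Anal.} 11 (1962), 40--49.
\bibitem{St} E. M. Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.
\bibitem{Sv} V. \v{S}ver\'ak, New examples of quasiconvex functions, \emph{Arch. Ration. Mech. Anal.} 119 (1992), 293--300.
\end{thebibliography}

\end{document}
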